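# On the longest branches that allow phylogenetic inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long can the branches of a phylogeny on $n$ leaves be if it is to be recovered from $O(\log n)$ sites? Measure length in units of the relaxation time of the substitution process. Mossel, Roch and Sly showed that symmetric models on many states pass the Kesten–Stigum bound $\ln\sqrt2$ and approach the percolation bound $\ln 2$. We show that $\ln 2$ is not a barrier, and we find the true limit. Over all reversible models on $q$ states, the longest branch length that permits logarithmic reconstruction is $(\frac18+o(1))\ln q$. The same limit holds for ancestral reconstruction. It is attained by a perturbed Brownian motion on a hyperbolic surface. We also determine the threshold, to first order, for every sparse symmetric model with an added random component: it is the branch length at which a child retains half of the information in its parent.

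## 1 Introduction

**Background.** In the standard model of molecular evolution, each of $k$ sites evolves independently down a binary tree, following a reversible Markov chain with rate matrix $Q$ on $q$ states. We study two problems.

1. **Phylogenetic tree reconstruction (PTR).** Recover the tree from the sequences at its $n$ leaves.
2. **Ancestral state reconstruction (ASR).** Given the tree and one site, estimate the state of the root, however deep the tree is.

Long branches make both problems harder. Throughout the introduction, $Q$ is scaled to have spectral gap $1$.

**Reconstruction thresholds.** Linear estimators solve ASR up to the Kesten–Stigum (KS) bound $\ln\sqrt2$ [KS66, MP03]. For the symmetric model this bound is tight when $q=2$ [BRZ95], and a recent preprint proves the same for $q=4$ [OAI26]. It is not tight when $q\ge5$ [Sly11]. As $q\to\infty$, the threshold of the symmetric model tends to $\ln2$ [Mos01]. Beyond $\ln 2$, the lineages along which no substitution has occurred die out. Mossel [Mos01] also gave reconstructible channels with second eigenvalue zero, but these are not reversible.

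**Steel's conjecture.** Steel predicted, for two states, that $O(\log n)$ sites suffice for PTR in the range where ASR is possible. This was proved in [Mos04, DMR11] and extended to all reversible models below the KS bound in [Roc10]. Mossel, Roch and Sly [MRS11] went past the KS bound: on homogeneous trees, the symmetric model with $q$ large allows any branch length below $\ln2$. They also proved that polynomially many sites are needed when ASR fails, and they stressed how few ASR thresholds are known.

The value $\ln2$ is also the threshold for infinite-state characters, in which no state ever arises twice [MS04]. One might therefore expect it to be the limit for every reversible model. To our knowledge, no model was known to permit logarithmic reconstruction beyond it.

**Our contributions.**

- We construct $q$-state models for which $O(\log n)$ sites suffice with branches as long as $(\frac18-o(1))\ln q$.
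- We prove that no reversible model does better. Above $(\frac18+o(1))\ln q$, ASR fails and PTR needs $\Omega(n)$ sites, whatever the stationary distribution.
- For a large class of randomly perturbed models, we show that both thresholds are asymptotic to the time $g_{1/2}$ at which $I(X_0;X_t)=\frac12\ln q$.

The constant has a simple explanation. A state carries at most about $\ln q$ nats. A chain with spectral gap $1$ loses at least $4$ nats per unit time until almost nothing is left. Two children can determine their parent only if each retains half of the information. This gives $\frac12\cdot\frac14\ln q$. The main difficulty is to show that the two halves can be made complementary at every level of an arbitrarily deep, unknown tree.

The results are asymptotic in $q$. As in [MRS11], the positive results concern homogeneous trees. We also require the shortest branch to be at least a fixed, arbitrarily small, fraction of the longest. The constant in $O(\log n)$ depends on $q$ and is very large.

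**Related ideas.** The closest forerunner is due to Backhausz and Szegedy [BS18]. They showed that branching walks on large Ramanujan graphs violate an entropy inequality, and so are not factors of i.i.d., although their spectral radius is small. The factor $4$ parallels Ledrappier's inequality between entropy and the bottom of the spectrum [Led90], which is an equality in the hyperbolic plane. Adding random edges to force mixing at an entropic time is an idea of Hermon, Sly and Sousi [HSS22]. Our algorithm works level by level, as in [Mos04, MRS11], and compresses its messages in the spirit of the information bottleneck [TPB99].

**Organization.** Section 2 gives definitions, statements and a basic lemma. Section 3 proves the positive result and Section 4 the negative one. Section 5 treats randomly perturbed models.

## 2 Definitions and Results

### 2.1 Basic Definitions

**Definition 1 (GTR Model).** Let $Q$ be an irreducible rate matrix on $[q]$, reversible with respect to $\pi$. Put $P_t=e^{tQ}$, and let $(X_t)$ be the stationary chain. On a rooted tree with edge lengths $\tau_e$, the root state has law $\pi$ and edge $e$ applies $P_{\tau_e}$. We write $\mathbb Q_q$ for the set of such matrices with spectral gap $1$.

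**Definition 2 (Homogeneous Phylogeny).** $\mathbb{HY}^{f,g}$ is the set of complete binary trees with $n=2^h$ labelled leaves and all edge lengths in $[f,g]$.

**Definition 3 (Reconstruction Problems).** PTR is *solvable with $k(n)$ sites* on $\mathbb{HY}^{f,g}$ if a polynomial-time algorithm, given $k(n)$ independent sites, returns the unrooted topology with probability tending to $1$, uniformly over the class. ASR is *unsolvable at length $g$* if, with all edges of length $g$, the laws of the leaves under different root states merge in total variation as $h\to\infty$.

We write $\Pi$ for the matrix all of whose rows equal $\pi$. Unmarked norms are those of $L^2(\pi)$. Entropy $H$ and mutual information $I$ are in nats.

### 2.2 Our Results

**Positive result.**

**Theorem 1 (Logarithmic Reconstruction beyond Percolation).** *There are symmetric matrices $Q_q\in\mathbb Q_q$, with positive off-diagonal entries, that have the following property. For all $0<\phi<\gamma<\frac18$ and all sufficiently large $q$, PTR under $Q_q$ on $\mathbb{HY}^{\phi\ln q,\,\gamma\ln q}$ is solvable with $O(\log n)$ sites. Moreover $H(\mathrm{root}\mid\mathrm{leaves})=o(\ln q)$, uniformly over these trees.*

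**Negative result.**

**Theorem 2 (Universal Lower Bound).** *Let $\gamma>\frac18$ and let $q\ge q_0(\gamma)$. For every $Q\in\mathbb Q_q$ and every $g\ge\gamma\ln q$, ASR is unsolvable at length $g$. Every estimator of the topology from $k$ sites has worst-case success probability at most $\frac13+O(k/n)$ on $\mathbb{HY}^{g,g}$, even if $Q$ and $g$ are known.*

**Typical models.** Let $D=D(q)\to\infty$ with $\ln D=o(\ln q)$. For permutations $\sigma_1,\dots,\sigma_D$ of $[q]$, identified with their matrices, put
$$A=\frac1{2D}\sum_{j=1}^D(\sigma_j+\sigma_j^{-1}).$$

**Theorem 3 (Threshold at Half Information).** *Fix $C\ge1$ and $0<\varepsilon<\frac12$, and let the $\sigma_j$ be independent and uniform. With probability $1-o(1)$, the following holds for every symmetric rate matrix $Q'$ with $|Q'_{xx}|\le C$ and at most $D^C$ nonzero entries per row. Let $Q=Q'+A-I$, and define $g_{1/2}$ by $I(X_0;X_{g_{1/2}})=\frac12\ln q$.*

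1. *The conclusions of Theorem 1 hold on $\mathbb{HY}^{\varepsilon g_{1/2},\,(1-\varepsilon)g_{1/2}}$.*
2. *The conclusions of Theorem 2 hold for all $g\ge(1+\varepsilon)g_{1/2}$.*

*Moreover $g_{1/2}=\Theta(\ln q/\ln D)$. If $Q'=0$, then $g_{1/2}\sim\ln q/(2\ln D)$.*

The matrix $Q'$ may be chosen after seeing $A$, and it may account for most substitutions. We do not normalize $Q$ in Theorem 3. Its gap is of order one, so its threshold also exceeds $\ln2$ by an unbounded factor.

### 2.3 Information Densities

For discrete random variables $U,V$, define the random variables
$$s(U|V)=-\log_q\mathbb P(U\mid V),\qquad i(U;V)=\log_q\frac{\mathbb P(U,V)}{\mathbb P(U)\mathbb P(V)},$$
where the probability mass functions are evaluated at the realized values. If $X$ is uniform on $[q]$, then $i(X;V)=1-s(X|V)$. An *observation* of a state is the output of an arbitrary finite channel applied to it, with fresh randomness.

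We write $U\lesssim V$ if $\mathbb P(U>V+\varepsilon)\to0$ as $q\to\infty$ for every $\varepsilon>0$. We write $U\approx V$ if both $U\lesssim V$ and $V\lesssim U$. Asymptotic statements are proved for arbitrary sequences of channels and times indexed by $q$. Their error terms are therefore uniform in those choices.

If $R(\cdot|v)$ is a sub-probability vector for each $v$, then $\mathbb E[R(U|V)/\mathbb P(U|V)]\le1$. Markov's inequality gives
$$s(U|V)\lesssim-\log_qR(U|V),\tag{1}$$
with an excess above $a$ having probability at most $q^{-a}$. In particular:

- $i(U;V)\gtrsim0$, and $s(X|V)\lesssim1$ for $X\in[q]$. Both bounds also hold in mean.
- *(Data processing.)* If $U,V,W$ is a Markov chain, then $i(U;W)\lesssim i(U;V)$.

If $Y,Y'$ are conditionally independent given $X$, then Bayes' rule gives
$$i(X;Y,Y')=i(X;Y)+i(X;Y')-i(Y;Y').\tag{2}$$

**Lemma 1 (Dissipation).** *If $Q\in\mathbb Q_q$ and $Y$ is an observation of $X_0$, then*
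$$i(X_t;Y)\lesssim\Big(i(X_0;Y)-\frac{4t}{\ln q}\Big)_+.$$

**Proof.** Fix $\beta\in(0,1)$, and put $p=1+\beta$ and $u=4t/\ln q$. For $a,b\ge0$, Cauchy–Schwarz gives the Stroock–Varopoulos inequality
$$(a^{\beta}-b^{\beta})(a-b)\ge4\beta p^{-2}(a^{p/2}-b^{p/2})^2.$$
Let $w\ge0$ with $\pi(w)\le1$, and set $N(t)=\pi((P_tw)^p)$. Since $p/2\le1$, we have $\pi((P_tw)^{p/2})\le1$. The inequality above and the Poincaré inequality then give
$$N'(t)\le-\frac{4\beta}{p}\operatorname{Var}_\pi\big((P_tw)^{p/2}\big)\le-\frac{4\beta}p\,(N(t)-1).$$
Hence $N(t)\le1+q^{-\beta u/p}N(0)$.

Let $f$ be the density of $X_0$ given $Y$ with respect to $\pi$. By reversibility, the density of $X_t$ given $Y$ is $P_tf$. Fix $a\in[0,2]$ and let $w=f\,1\{f\le q^a\}$, so that $N(0)\le q^{\beta a}$. On the event $E=\{i(X_0;Y)\le a\}$, the sub-density of $X_t$ given $Y$ is $P_tw$. Therefore
$$\mathbb P\big(E,\ P_tf(X_t)>q^\varepsilon P_tw(X_t)\big)\le q^{-\varepsilon}.$$
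For $b=(a-u/p)_++\varepsilon$, we also have
$$\mathbb P\big(E,\ P_tw(X_t)>q^b\big)\le q^{-\beta b}\,\mathbb EN(t)\le2q^{-\beta\varepsilon}.$$
So on $E$ we have $i(X_t;Y)\le(a-u)_++2\beta+2\varepsilon$, except with probability $o(1)$. Now let $a$ range over a finite grid, use $i(X_0;Y)\lesssim1$, and send $\beta$, $\varepsilon$ and the mesh to zero. ∎

## 3 Upper Bound for Large $q$

In this section $\pi$ is uniform.

### 3.1 Scramblers

We first show that a single random jump makes two observations as nearly independent as their information content permits. This must hold for all channels, because the channels produced by a deep tree depend on $Q$ in a way we cannot control.

For $B,B'\subseteq[q]$, let $e(B,B')$ count the pairs $(x,j)$ with $x\in B$ and $\sigma_j(x)\in B'$. Given two partitions of $[q]$, call a pair of blocks $(B,B')$, one from each, *$\varepsilon$-heavy* if
$$e(B,B')>q^{\varepsilon}\big(1+|B||B'|/q\big).$$

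**Definition 4 (Scrambler).** $A$ is a *scrambler* if $\|A-\Pi\|=O(D^{-1/2})$ and there is $\varepsilon=\varepsilon(q)\to0$ such that, for every two partitions, the $\varepsilon$-heavy pairs account for at most $\varepsilon Dq$ of the pairs $(x,j)$.

**Lemma 2 (Existence).** *Independent uniform permutations give a scrambler with probability $1-o(1)$.*

**Proof.** The spectral bound holds with probability $1-O(1/q)$, for any $D$, by [DJPP13, Theorem 24].

Let $\varepsilon\to0$ so slowly that $\varepsilon^2D\to\infty$, $\varepsilon^2\ln q\to\infty$ and $q^{\varepsilon/2}\ge eD$. For any two partitions there are at most $Dq^{1-\varepsilon}\le q$ heavy pairs. Also, the heavy partners of a block $B$ have total size at most
$$\sum_{B'}e(B,B')\,q^{1-\varepsilon}/|B|=Dq^{1-\varepsilon}.$$

A violation is therefore witnessed by two partitions, a list of at most $q$ pairs of blocks obeying this size bound, and $m=\lceil\varepsilon Dq\rceil$ pairs $(x,j)$. There are at most $q^{5q}2^{Dq}$ witnesses. Each requires $m$ values $\sigma_j(x)$ to lie in prescribed sets of size at most $Dq^{1-\varepsilon}$. Since $q!/(q-l)!\ge(q/e)^l$ for all $l\le q$, this has probability at most
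$$(eDq^{-\varepsilon})^m\le q^{-\varepsilon^2Dq/2}.$$
A union bound finishes the proof. ∎

**Lemma 3 (One Jump).** *Let $A$ be a scrambler. Let $Z$ and $J$ be independent and uniform on $[q]$ and $[D]$, and let $Z'=\sigma_J(Z)$. For any observations $Y$ of $Z$ and $Y'$ of $Z'$,*
$$i(Y;Y')\lesssim\big(1-s(Z|Y)-s(Z'|Y')\big)_+.$$

**Proof.** We replace the channels by random partitions, using the exponential representation of [LE18]. Let $W$ be the channel producing $Y$, and let $(E_y)$ be independent exponential variables of mean $1$. The map $x\mapsto\arg\min_yE_y/W(y|x)$ realizes $W$. Its fibres $B_y$ partition $[q]$, and $\mathbb E|B_y|=q\,\mathbb P(y)$. Realize $Y'$ in the same way, independently, with fibres $B'_{y'}$. Put $B=B_Y$ and $B'=B'_{Y'}$.

We claim that
$$\log_q|B|\gtrsim s(Z|Y).\tag{3}$$
Let $z_y=E_y/\mathbb P(y)$, which has density at most $\mathbb P(y)$. The minimum $\xi=E_Y/W(Y|Z)$ is exponential with mean $1$, and $z_Y=\xi q\,\mathbb P(Z|Y)$. So $z_Y\le q^2$ with probability $1-o(1)$. Given the $E_y$, the event $Y=y$ has probability $|B_y|/q$. With $\zeta=(\ln q)^{-2}$, it follows that
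$$\mathbb P\Big(\frac{|B|}q\le\frac\zeta{z_Y},\ z_Y\le q^2\Big)\le\sum_y\mathbb E\Big[\min\Big(1,\frac\zeta{z_y}\Big);\,z_y\le q^2\Big]\le\int_0^{q^2}\min(1,\zeta/z)\,dz=o(1).$$
Thus $|B|\ge\zeta/(\xi\,\mathbb P(Z|Y))$ with probability $1-o(1)$, which proves (3). The same bound holds for $B'$.

Let
$$r(y,y')=\frac{\mathbb P(y,y')}{\mathbb P(y)\mathbb P(y')},\qquad \tilde r=\frac{q\,e(B,B')}{D|B||B'|}.$$
Given the partitions, $(Y,Y')=(y,y')$ has probability $e(B_y,B'_{y'})/(Dq)$. Hence
$$\mathbb E\big[r(Y,Y')/\tilde r\big]\le\sum_{y,y'}\mathbb E\Big[\frac{|B_y||B'_{y'}|}{q^2}\Big]r(y,y')=1,$$
and so $i(Y;Y')\lesssim\log_q\tilde r$. With probability at least $1-\varepsilon$ the pair $(B,B')$ is not heavy, and then $\tilde r\le q^\varepsilon\big(1+q/(|B||B'|)\big)$. Now apply (3). ∎

Call $Q$ *scrambled at rate $\rho$* if $Q=Q'+\rho(A-I)$, where $Q'$ is a symmetric rate matrix and $A$ is a scrambler. Such a chain makes $A$-jumps at the rings of a Poisson clock of rate $\rho$. Its gap is at least $(1-o(1))\rho$.

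**Lemma 4 (One Branch).** *Let $Q$ be scrambled at rate $\rho$, with $\rho t\to\infty$. Let $T$ be the time of the first $A$-jump, and let $Z'$ be the state just after it. For observations $Y$ of $X_0$ and $Y'$ of $X_t$,*
$$i(Y;Y')\lesssim\big(1-s(X_0|Y)-s_T(Z'|Y')\big)_+,$$
*where $s_T$ is computed conditionally on $T$.*

**Proof.** We have $T<t$ with probability $1-o(1)$. Condition on $T$ and on whether the jump uses a permutation or an inverse. All states remain uniform, so the laws of $(X_0,Y)$ and $(X_t,Y')$ do not change. If $i_T$ denotes the conditional information density, then $\mathbb E\,q^{i(Y;Y')-i_T(Y;Y')}\le1$. Hence $i\lesssim i_T$.

Under the conditioning, $Y$ is an observation of the state $Z$ just before the jump, and $Y'$ is an observation of $Z'$. Apply Lemma 3, which is symmetric in its two sides. Finally, data processing gives $s_T(Z|Y)\gtrsim s(X_0|Y)$. ∎

### 3.2 Root Estimator

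**Definition 5 (Linear Saturation).** A sequence of matrices $Q$, scrambled at rate $\rho$, *saturates linearly at time $\theta$* if $\rho\theta\to\infty$ and, for all $t$ and all observations $Y$ of $X_0$,
$$s(X_t|Y)\approx\min\big(1,\ s(X_0|Y)+t/\theta\big).\tag{4}$$

By reversibility, (4) also holds backwards in time. In Sections 3.2 and 3.3 we assume linear saturation. We also fix $0<\phi<\gamma<\frac12$ and take all edge lengths in $[\phi\theta,\gamma\theta]$.

**Lemma 5 (Two Observations).** *Let $t=u\theta$ with $u\ge\phi$. Let $Y,Y'$ be observations of $X_0,X_t$, and put $s=s(X_0|Y)$ and $s'=s(X_t|Y')$. If $X$ is the state at any fixed time in $[0,t]$, then*
$$i(Y;Y')\approx(1-s-s'-u)_+,\qquad s(X|Y,Y')\lesssim(s+s'+u-1)_+.$$

**Proof.** In Lemma 4 we have $T/\theta\approx0$, so (4) gives $s_T(Z'|Y')\approx\min(1,s'+u)$. This proves $i(Y;Y')\lesssim(1-s-s'-u)_+$.

By (2) and (4),
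$$0\le s(X|Y,Y')=s(X|Y)+s(X|Y')-1+i(Y;Y')\lesssim s+s'+u-1+i(Y;Y').$$
Together with $i(Y;Y')\gtrsim0$, this gives the matching lower bound on $i(Y;Y')$. Substituting the upper bound on $i(Y;Y')$ gives the second claim. ∎

Since $i(Y;Y')\le1$ always, we may take expectations. For $d(Y,Y'):=1-I(Y;Y')/\ln q$, we obtain
$$d(Y,Y')=\mathbb E\min(1,\ s+s'+u)+o(1).\tag{5}$$

Set $\eta=1-2\gamma$ and $\kappa=(\ln6)/\eta>1$. For an observation $Y$ of a uniform state $X$, write $\bar s=\min(1,s(X|Y))$ and define
$$\Phi(Y)=\mathbb E\,e^{\kappa\bar s}-1.$$
This depends only on the channel. By convexity,
$$\mathbb E\bar s\le\Phi(Y)\le\frac{e^\kappa}\eta\,\mathbb E\min(\bar s,\eta).\tag{6}$$

**Proposition 1 (Contraction).** *Let $Y,Y'$ be observations of the two children of a vertex, with $\Phi(Y),\Phi(Y')\le\delta\le1$. As an observation of the parent, the pair satisfies $\Phi(Y,Y')\le\delta/2+o(1)$.*

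**Proof.** The children are at distance $t=u\theta$ with $2\phi\le u\le1-\eta$. By Lemma 5, the parent $X$ satisfies $s(X|Y,Y')\lesssim(\bar s+\bar s'-\eta)_+$. For $a\ge0$ we have $e^{\kappa(a-\eta)_+}-1\le e^{-\kappa\eta}(e^{\kappa a}-1)$.

Since $\rho\theta\to\infty$, we have $\|P_t-\Pi\|\to0$. The bounded variables $e^{\kappa\bar s}$ and $e^{\kappa\bar s'}$ therefore have covariance $o(1)$. Thus
$$\Phi(Y,Y')\le\tfrac16\big((1+\delta)^2-1\big)+o(1)\le\delta/2+o(1).\qquad∎$$

Leaves have $\Phi=0$. By induction, at every vertex of every tree in the class, the leaves below it form an observation with $\Phi=o(1)$. Hence, uniformly in the depth,
$$H(\mathrm{root}\mid\mathrm{leaves})=o(\ln q).\tag{7}$$

### 3.3 Reconstruction Algorithm

**Proposition 2 (Logarithmic Reconstruction).** *For all sufficiently large $q$, PTR on $\mathbb{HY}^{\phi\theta,\gamma\theta}$ is solvable with $O(\log n)$ sites.*

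Put $\delta=\min(\eta,\phi)/10$, and fix $L$ with $(e^\kappa/\eta)\,2^{1-L}\le\frac12$. Let $\Omega=\{0,\dots,\lceil\ln q\rceil\}^q$.

**Algorithm.** Each vertex $v$ on the current level carries a string $Y_v=(Y_v^1,\dots,Y_v^k)$. At the leaves, these are the data. Repeat the following steps, grouping the iterations into *rounds* of $L+1$ levels.

1. **Distances.** For all pairs $a,b$, compute $\hat d(a,b)$, the value of $d$ under the empirical law of $(Y_a^i,Y_b^i)_{i\le k}$.
2. **Cherries.** Find a minimum-weight perfect matching among the pairs with $\hat d\le1-\eta/2$. Give each matched pair a parent.
3. **Compression.** On the last level of a round only, replace each matched pair $Y_a,Y_b$ by $\chi_a(Y_a),\chi_b(Y_b)$. Here $\chi_a,\chi_b$ are maps into $\Omega$, applied site by site, and chosen to minimize $\hat d$.
4. **Parent strings.** Give each parent the site-by-site pair of its children's strings.

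Order children by their smallest leaf label, and break ties by a fixed order. At the start of each round, all letters lie in the fixed alphabet $\mathcal Y=\Omega^2$, in which we embed $[q]$. For fixed $q$, the running time is polynomial. The algorithm uses neither $Q$ nor the edge lengths.

**Reusing the sites.** The compression maps depend on the data, so the letters of a string are not independent. To deal with this, consider the *ideal run*, in which Step 2 always returns the true cherries. In this run, $Y_v$ is a function of the sequences below $v$, and this function commutes with permutations of the sites.

Fix the starting level of a round. For $v$ on this level, let $W_v$ be the empirical channel from the true states $X_v^i$ to the letters $Y_v^i$. Rows of states that do not occur are taken to be uniform. The *reference model* is the single-site GTR model on and above this level, with each $v$ observed independently through $W_v$.

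**Lemma 6 (Empirical Laws).** *Fix $q$, $M$ and $\xi>0$. Take a set $V$ of at most $M$ vertices on the starting level, and a vertex $w$ on or above it. With probability $1-O(e^{-ck})$, the empirical law of $(X_w,(Y_v)_{v\in V})$ is within $\xi$, in total variation, of its law in the reference model. The constants depend only on $q,M,\xi$.*

**Proof.** Given the true sequences at $w$ and on $V$, the strings $Y_v$ are independent. The conditional law of $Y_v$ depends only on the sequence $X_v$, and it is invariant under site permutations that fix this sequence. So $Y_v$ is uniform on each conditional type class. The standard bound on the size of such a class [CK11, Lemma 2.5] gives
$$\mathbb P(Y_v=y\mid X_v=x)\le(k+1)^{q|\mathcal Y|}\prod_{i\le k}W(y^i|x^i),$$
where $W$ is the empirical channel of $(x,y)$.

There are at most $(k+1)^{q|\mathcal Y|}$ possible channels for each $v$. The failure probability is thus at most $(k+1)^{2Mq|\mathcal Y|}$ times the largest probability of a deviation $\xi$ for $k$ independent samples from a fixed reference model. Hoeffding's inequality completes the proof. ∎

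**Proof of Proposition 2.** Fix a large $q$ and take $M=2^{L+1}$. On fixed alphabets, $d$ and $\Phi$ are uniformly continuous. Choose $\xi$ so small that errors of size $\xi$ change them by at most $1/q$.

We apply Lemma 6 to the starting-level descendants of each pair of vertices compared in Step 1. We also apply it to each leaf, and to each vertex that starts the next round together with its starting-level descendants. This makes $O(n^2)$ applications. For $k=C'\log n$ with $C'$ large, all of them succeed with probability $1-O(1/n)$. Work on this event.

We show by induction that $\Phi(W_v)\le\delta$ at the start of every round, and that Step 2 is always correct. At the leaves every state occurs, so $\Phi(W_v)=0$.

*Cherries.* By Proposition 1, the letters $j\le L$ levels above the start have $\Phi\le2^{-j}\delta+o(1)$ in the reference model. If $a,b$ are at distance $u_{ab}\theta$, then (5) and (6) give
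$$|\hat d(a,b)-\min(1,u_{ab})|\le3\delta.$$
Thus every true cherry is admitted in Step 2. Every admitted pair has $u_{ab}<1$, and hence $|\hat d-u_{ab}|\le3\delta$.

Let $p_a\theta$ be the length of the edge above $a$. For a cherry, $\hat d(a,b)-p_a-p_b\le3\delta$. For any other admitted pair, this difference is at least $2\phi-3\delta>3\delta$. Every perfect matching has the same total $\sum_ap_a$. So the true cherries form the unique minimum.

*Compression.* Consider a cherry $a,b$ on the last level of the round, and work in the reference model. One admissible map is the rounded posterior
$$\chi(y)_x=\min\big(\lceil-\ln\mathbb P(X_a=x\mid y)\rceil,\ \lceil\ln q\rceil\big).$$
The vector $\frac12e^{-\chi(y)_x}$ is a sub-probability vector, and it is at least $\mathbb P(x|y)/(2e)$. By (1), $s(X_a|\chi(Y_a))\lesssim s(X_a|Y_a)$. The same construction works for $b$.

By (5) and (6), these two maps achieve $d\le u_{ab}+2^{1-L}\delta+o(1)$. Empirical and reference values of $d$ differ by at most $1/q$ for every choice of maps. So the maps $\chi_a,\chi_b$ selected by the algorithm satisfy the same bound. On the other hand, $u_{ab}\le1-\eta$, so (5) shows that they have
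$$d\ge u_{ab}+\mathbb E\min\big(s(X_a|\chi_a(Y_a)),\ \eta\big)-o(1).$$
By (6) and the choice of $L$, we get $\Phi(\chi_a(Y_a))\le\delta/2+o(1)\le\delta$. The same holds for $b$.

By Proposition 1, the parent has $\Phi\le\delta/2+o(1)$ in the reference model. Its empirical channel therefore has $\Phi\le\delta$. This completes the induction. The actual run coincides with the ideal run and returns the tree. ∎

### 3.4 An Extremal Model

We use one result from spectral geometry.

**Fact** ([MPvH25, Theorem 1.2]). *As $m\to\infty$, there are closed connected hyperbolic surfaces of every genus $m$ whose first nonzero Laplace eigenvalue satisfies $\lambda_1\ge\frac14-o(1)$.*

One may take random covers of degree $m-1$ of the Bolza surface. The first sequence of closed surfaces of growing genus with $\lambda_1\to\frac14$ is due to Hide and Magee [HM23].

**Proposition 3 (Hyperbolic Model).** *There are symmetric $Q_q\in\mathbb Q_q$, with positive off-diagonal entries, that saturate linearly at time $\theta=\frac14\ln q$.*

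**Proof.** Put
$$\ell=\ln q,\qquad\tau=\ell^{-1},\qquad\varepsilon=\ell^{-3},\qquad m=\lfloor q\ell^{-10}\rfloor.$$
Let $\Sigma$ be a surface of genus $m$ as in the Fact. Set $a=\operatorname{area}(\Sigma)/q$, which is of order $\ell^{-10}$.

*Cells.* By the collar lemma [Bus92, Theorem 4.1.6], the points with injectivity radius below $\varepsilon$ have total area $O(\varepsilon m)$. A maximal $\varepsilon$-separated set in the rest of $\Sigma$ divides that part into $O(m/\varepsilon^2)$ pieces of diameter at most $2\varepsilon$.

Cut each piece into *regular* cells of area $a$, leaving a remainder of area less than $a$. Divide everything left over into *exceptional* cells of area $a$. This gives $q$ cells $C_x$. The fraction of exceptional cells is $O(\varepsilon+a/\varepsilon^2)=O(\ell^{-3})$.

*The chain.* Let $p_\tau$ be the heat kernel of $e^{\tau\Delta}$ on $\Sigma$, and set
$$G(x,y)=\frac1a\int_{C_x}\int_{C_y}p_\tau(z,w)\,dw\,dz.$$
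This matrix is symmetric, stochastic and positive. For $f$ of mean zero, $\langle f,Gf\rangle\le e^{-\tau\lambda_1}\|f\|^2$. Take a scrambler $A$ with $D=\lceil\ell\rceil$, and define
$$\tilde Q=\frac4\tau(G-I)+\frac{\ln\ell}{\ell}(A-I).$$
Its gap $\Gamma$ is at least $1-o(1)$. Let $Q_q=\tilde Q/\Gamma$.

*Displacement.* Run $\tilde Q$ for a time $t=O(\ell)$. Let $N$ and $M$ be the numbers of $G$-steps and $A$-jumps. With probability $1-o(1)$, we have $N\tau=4t+o(\ell)$ and $M\le(\ln\ell)^2$. There are $O(\ell^2)$ steps in expectation and the chain is stationary. So with probability $1-o(1)$ it visits no exceptional cell.

Realize a $G$-step by choosing a uniform point of the current cell and running Brownian motion for time $\tau$. Between $A$-jumps, the trajectory then consists of Brownian paths joined by displacements of length at most $2\varepsilon$. Let $r_0,\dots,r_M$ be the distances between the endpoints of these $M+1$ stretches.

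Lift a stretch to the hyperbolic plane, and let $r$ denote the distance from its starting point. For $0<\beta<1$, the function $F=1+\cosh^\beta r$ satisfies
$$\Delta F=\beta(1+\beta)\cosh^\beta r+\beta(1-\beta)\cosh^{\beta-2}r\le\beta(1+\beta)F.$$
A displacement of length at most $2\varepsilon$ multiplies $F$ by at most $e^{2\beta\varepsilon}$. Also $F(0)=2$ and $e^{\beta r}\le2F$. Conditionally on the jump times, it follows that
$$\mathbb E\big[e^{\beta\sum_jr_j};\ \text{no exceptional cell}\big]\le4^{M+1}e^{\beta N((1+\beta)\tau+2\varepsilon)}.$$
Apply Markov's inequality and let $\beta\to0$. We get $\sum_jr_j\le4t+o(\ell)$ with probability $1-o(1)$.

*Counting.* A ball of radius $r$ in $\Sigma$ has area at most $\pi e^r$. So $O(e^r/a)$ regular cells lie within distance $r$ of a given regular cell. Sum over $M$, over the integers $\lceil r_j\rceil$, and over the $(2D)^M$ choices of $A$-jumps. With probability $1-o(1)$, the endpoint lies in a set determined by $X_0$, of size at most
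$$e^{4t+o(\ell)}\,e^{O((\ln\ell)^3)}=e^{4t}q^{o(1)}.$$
By (1), the chain $Q_q$ therefore satisfies
$$s(X_t|X_0)\lesssim t/(\Gamma\theta)\qquad\text{for }t=O(\ell).$$

*Conclusion.* Lemma 1 with $Y=X_0$ gives $s(X_\theta|X_0)\gtrsim1$. This forces $\Gamma\to1$. In particular, the scrambling rate $\rho$ of $Q_q$ satisfies $\rho\theta\to\infty$.

The lower bound in (4) is Lemma 1. For the upper bound, note that
$$\mathbb P(X_t|Y)\ge\mathbb P(X_0|Y)\,P_t(X_0,X_t).\tag{8}$$
Thus $s(X_t|Y)\lesssim s(X_0|Y)+t/\theta$ for $t\le\theta$. Finally, $s(X_t|Y)\lesssim1$ for all $t$. ∎

Theorem 1 follows from Propositions 2 and 3 and from (7), applied with $4\phi$ and $4\gamma<\frac12$.

## 4 General Lower Bound

Here $\pi$ is arbitrary. We prove the following statement, which implies Theorem 2.

**Proposition 4 (Loss of Information).** *Consider a sequence of GTR models and lengths $g$, and put $P=P_g$. Suppose there are constants $u>\frac12$ and $c>0$ with the following properties.*

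- **(a)** *For every observation $Y$ of $X_0$, we have $i(X_g;Y)\lesssim(i(X_0;Y)-u)_+$.*
- **(b)** *$P$ is a mixture of stochastic matrices $K$ with $\pi K=\pi$, and all but $o(1)$ of the weight lies on matrices with $\|K-\Pi\|\le q^{-c}$.*

*Then the conclusions of Theorem 2 hold for all sufficiently large $q$.*

Indeed, let $Q\in\mathbb Q_q$ and $g\ge\gamma\ln q$ with $\gamma>\frac18$. Lemma 1 gives (a) with $u=4\gamma$. Since $\|P-\Pi\|=e^{-g}\le q^{-1/8}$, property (b) holds too. The sequence of models is arbitrary, so $q_0$ depends only on $\gamma$.

Let $\mu_x^h$ be the law of the leaves of the $h$-level tree with root state $x$. Define
$$\nu^h_x=\sum_yP(x,y)\mu_y^h,\qquad\bar\nu^h=\sum_x\pi_x\nu_x^h,\qquad\Delta_x^h=\nu_x^h-\bar\nu^h.$$
Then $\mu_x^{h+1}=\nu_x^h\otimes\nu_x^h$. Let $d_h(x)\le2$ be the $\ell^1$ norm of $\Delta_x^h$, and put $a_h=\|d_h\|$. The proof rests on two lemmas.

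**Lemma 7 (Initial Decay).** *There is a constant $h_0$ such that $a_{h_0}=o(1)$.*

**Proof.** Let $X$ be the root state and $Y^h$ the leaves of the $h$-level tree. By (1), $i(X;Y^0)=-\log_q\pi_X\lesssim1$. By (a), (2) and $i\gtrsim0$, we have $i(X;Y^h)\lesssim b_h$ for each fixed $h$, where
$$b_0=1,\qquad b_{h+1}=2(b_h-u)_+.$$
Since $b_{h+1}\le(b_h-(2u-1))_+$, we have $b_{h_0}=0$ for $h_0=\lceil1/(2u-1)\rceil$.

Let $f$ be the density of $X$ given $Y^{h_0}$. By reversibility,
$$\pi(d_{h_0})=\mathbb E\|(P-\Pi)f\|_{L^1(\pi)}.$$
Split $f$ according to whether $f\le q^c$. The large part contributes at most $2\,\mathbb P(i(X;Y^{h_0})>c)=o(1)$. The small part has $L^2$ norm at most $q^{c/2}$ and $L^1$ norm at most $1$. By (b), it contributes at most $q^{-c/2}+o(1)$. Finally, $a_{h_0}^2\le2\pi(d_{h_0})$. ∎

The next lemma plays the role that the robust non-reconstruction theorem of [JM04] plays in [MRS11]. We need constants that are independent of $q$ and $\pi$.

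**Lemma 8 (Uniform Contraction).** *Let $L=\lceil1/c\rceil$. Then, uniformly in $h$,*
$$a_{h+1}\le4a_h,\qquad a_{h+L}\le C_L\,(a_h+o(1))\,a_h.$$

**Proof.** Write $|K|$ for the entrywise absolute value of a matrix. We have
$$\Delta^{h+1}=(P-\Pi)\big(\mu^{h+1}-\bar\nu^h\otimes\bar\nu^h\big),$$
and the measure in parentheses has $\ell^1$ norm at most $2d_h(x)$ at $x$. Hence
$$d_{h+1}\le2\,|P-\Pi|\,d_h.\tag{9}$$
Since $|P-\Pi|\le P+\Pi$, this gives $a_{h+1}\le4a_h$.

For the second bound, let $T_h\Delta=\Delta\otimes\bar\nu^h+\bar\nu^h\otimes\Delta$. This map has $\ell^1$ norm at most $2$, and it commutes with matrices acting on the index $x$. The recursion reads
$$\Delta^{h+1}=(P-\Pi)\big(T_h\Delta^h+\Delta^h\otimes\Delta^h\big).$$
Iterating it $L$ times gives
$$d_{h+L}\le2^L\,|P^L-\Pi|\,d_h+\sum_{j=1}^L2^{j-1}(P^j+\Pi)\,d_{h+L-j}^{\,2}.$$

By (b), $P^L$ is a mixture of stochastic matrices $K$ preserving $\pi$, with weight $1-o(1)$ on those satisfying $\|K-\Pi\|\le q^{-1}$. Taking absolute values preserves the Hilbert–Schmidt norm on $L^2(\pi)$. So for these matrices, $|K-\Pi|$ has norm at most $q^{-1/2}$. For the others it has norm at most $2$. Thus $|P^L-\Pi|$ has norm $o(1)$.

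Also $\|P-\Pi\|=o(1)$ by (b). For any function $0\le d\le2$,
$$\|(P^j+\Pi)d^2\|\le2\pi(d^2)+\|P-\Pi\|\,\|d^2\|\le2\|d\|^2+o(1)\|d\|.$$
Combine these estimates with $a_{h+j}\le4^ja_h$. ∎

**Proof of Proposition 4.** For large $q$, Lemmas 7 and 8 give $a_{h+L}\le2^{-L}a_h$ for $h=h_0,h_0+L,\dots$. Hence $a_h=O(2^{-h})$. Each $\mu_x^{h+1}$ is within $2a_h/\sqrt{\pi_x}$ of $\bar\nu^h\otimes\bar\nu^h$ in $\ell^1$, so ASR is unsolvable.

For PTR, fix four labelled subtrees with $h-2$ levels, and consider the three ways of pairing them below the root. These give three distinct unrooted topologies. Under each, the law of one site is within $2\pi(d_{h-2})\le2a_{h-2}$, in total variation, of the same product measure $(\bar\nu^{h-2})^{\otimes4}$. The average success probability of any estimator over the three trees is therefore at most
$$\tfrac13+2k\,a_{h-2}=\tfrac13+O(k/n).\qquad∎$$

**Remark (Small Alphabets).** For $Q\in\mathbb Q_q$, the Hilbert–Schmidt norm of $P_g-\Pi$ is at most $\sqrt{q-1}\,e^{-g}$. By (9), for every $q$ and every $\pi$, ASR is unsolvable and PTR needs polynomially many sites whenever $g>\ln(2\sqrt{q-1})$.

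## 5 Randomly Perturbed Models

By Lemma 2, it suffices to prove Theorem 3 for an arbitrary sequence of scramblers $A$ and admissible matrices $Q'$. Put $\theta_0=\ln q/\ln D$, which tends to infinity, and write $S_t=s(X_t|X_0)$.

**Proposition 5 (Linear Saturation).** *$Q=Q'+A-I$ saturates linearly at time $\theta=2g_{1/2}$. Moreover $\theta=\Theta(\theta_0)$, and $\theta\sim\theta_0$ if $Q'=0$.*

**Proof.** Until the last paragraph, all times are $O(\theta_0)$.

*Crude bounds.* With probability $1-o(1)$, there are at most $(C+1)t+o(\theta_0)$ jumps by time $t$. Each has at most $D^C+2D$ possible destinations. By (1),
$$S_t\lesssim C_1t/\theta_0,\tag{10}$$
where $C_1=C(C+1)$. If $Q'=0$, we may take $C_1=1$.

Conditionally on the times of the $A$-jumps, the transition matrix $K$ is a product of doubly stochastic matrices. If there are $N$ such jumps, then
$$\|K-\Pi\|\le\|A-\Pi\|^N\le q^{-(1/2-o(1))N/\theta_0}.\tag{11}$$
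Hence $\sum_yK(x,y)^2\le q^{-1}+q^{-(1-o(1))N/\theta_0}$. Shannon entropy dominates collision entropy, and conditioning reduces entropy. So for each fixed $r>0$,
$$F_q(r):=\mathbb E\,S_{r\theta_0}\ge\min(1,r)-o(1).\tag{12}$$

*Additivity.* We claim that for every observation $Y$ of $X_0$,
$$s(X_t|Y)\approx\min\big(1,\ s(X_0|Y)+S_t\big).\tag{13}$$
The upper bound follows from (8). For bounded $t$, we have $S_t\approx0$, and the lower bound is data processing.

Suppose then that $t\to\infty$, and apply Lemma 4 with $Y'=X_t$. Here $s_T(Z'|X_t)=-\log_qP_{t-T}(Z',X_t)$, and it suffices to show that this is $\gtrsim S_t$. The time $T$ is bounded in probability. So with probability $1-o(1)$, the state $Z'$ lies in the set $\mathcal N(X_0)$ of states within $\sqrt{\theta_0}$ jumps of $X_0$. This set has size $q^{o(1)}$. By holding at the initial state, we also have $P_t\ge e^{-(C+1)T}P_{t-T}$ entrywise. Apply (1) with
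$$R(\cdot|x)=|\mathcal N(x)|^{-1}\sum_{z\in\mathcal N(x)}P_t(z,\cdot).$$
This gives $S_t\lesssim-\log_qP_{t-T}(Z',X_t)$, and proves (13).

*Concentration.* Fix $r>0$, and divide $[0,r\theta_0]$ into a fixed number $m$ of equal intervals. Let $U_j$ be the analogue of $S$ for the $j$-th interval, truncated at $2C_1r/m$. By (10) and repeated use of (13),
$$S_{r\theta_0}\approx\min\Big(1,\sum_jU_j\Big).$$
The gap of $Q$ is at least $1-o(1)$, so non-adjacent $U_j$ have covariance $o(1)$. The sum therefore has variance $O(1/m)+o(1)$. Since $m$ is arbitrary, $S_{r\theta_0}\approx F_q(r)$.

*Linearity.* Another application of (13) gives
$$F_q(r+r')=\min\big(1,F_q(r)+F_q(r')\big)+o(1).$$
The functions $F_q$ are nondecreasing, so every subsequence has a further subsequence along which they converge pointwise. By this relation, (10) and (12), the limit is $\min(1,\alpha r)$ for some $1\le\alpha\le C_1$. Since $F_q(g_{1/2}/\theta_0)=\frac12$, we have $2g_{1/2}\sim\theta_0/\alpha$ along that subsequence.

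By data processing, $S_t\approx\min(1,t/\theta)$ for all $t=O(\theta_0)$. Then (13) becomes (4). For larger $t$, (4) follows from the case $t=\theta$ by data processing. ∎

**Proof of Theorem 3.** Part 1 follows from Propositions 2 and 5 and from (7). For part 2, let $g\ge(1+\varepsilon)\theta/2$. Then (4) gives hypothesis (a) of Proposition 4 with $u=(1+\varepsilon)/2$. A branch has at least $g/2$ $A$-jumps with probability $1-o(1)$, and $\theta=\Theta(\theta_0)$, so (11) gives hypothesis (b). The estimates for $g_{1/2}$ are contained in Proposition 5. ∎
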